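\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title[Absolute continuity for the periodic Dirac operator]{A short proof of absolute continuity for the periodic Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Danilov's criterion for the absolute continuity of the spectrum of the periodic Dirac operator
$$
D=\sum_{j=1}^n\Bigl(-i\frac{\partial}{\partial x_j}-A_j\Bigr)\alpha_j+V^{(0)}+V^{(1)},\quad x\in{\mathbb R}^n,\quad n\geq 3,
$$
with continuous coefficients. We also recover his estimate at complex quasimomenta and his result for vector potentials that belong to $H^q_{\mathrm{loc}}$, $2q>n-2$, or have an absolutely convergent Fourier series. The estimate only has to be checked on functions whose frequencies lie in a ball of fixed radius. On such functions, one anticommutation identity reduces it to an estimate for a scalar Cauchy--Riemann operator.
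\end{abstract}

\maketitle

For continuous electric potentials and small vector potentials, the absolute continuity of the spectrum of the periodic Dirac operator goes back to Danilov's work; see [1] and the history in [2]. Birman and Suslina [3] removed the smallness assumption for $n\geq3$ and $A\in C^{2n+3}$, using Sobolev's theorem [4] on the magnetic Schr\"odinger operator. Kuchment and Levendorski\u{\i} [5] simplified Sobolev's argument and lowered the smoothness to $A\in H^q_{\mathrm{loc}}$, $2q>3n-2$. Danilov [6] then found a criterion in terms of averages of a continuous potential $A$, which covers the range $2q>n-2$. He extended it to some discontinuous potentials in [2]. Following Thomas [7], these proofs estimate the operator from below at a quasimomentum with a large imaginary part. In [6], a neighbourhood of the characteristic sphere is cut into separated caps, which are rotated to suit the function being estimated. A matrix gauge transformation on each cap gives two coupled inequalities for the spinor components. These are combined with weights and summed, and the remaining frequencies are then restored.

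We prove the main results of [6], Theorems 1--3 below, in their full generality and without caps or spinor projections. Averaging over a sliding frequency window reduces the problem to a single ball of frequencies (Lemma 1). Identity (11) then eliminates the matrix structure and the potentials $V^{(s)}$ (Lemma 2). The scalar operator that remains is conjugated by the exponential of a trigonometric polynomial (Lemma 3). The only results we quote are the Floquet decomposition and two standard facts of analytic perturbation theory. The finer two-component estimates of [6], which are also used for the Schr\"odinger operator, are neither needed nor reproved.

Several ingredients come from earlier work. Localizing in frequency and gauging a Cauchy--Riemann model operator is the strategy of [4,5]. Lemma 1 is a form of the IMS localization [8] and of the localization of the lower norm in [9]. The nilpotence used in Lemma 2 also underlies the transport equation for complex geometrical optics solutions of Dirac systems; see [10]. The gauge function in Lemma 3 and the kernel in Section 3 are scalar versions of those in [6]. The deduction of Theorem 3 follows [6], except that we include a counting proof of the required case of the lattice theorem quoted there.
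\vskip 0.2cm

{\bf 1.} Throughout, $n\geq3$. We extend the inner product $(\cdot,\cdot)$ of ${\mathbb R}^n$ \emph{bilinearly} to ${\mathbb C}^n$ and write $|z|$ for the Hermitian length. Let $\alpha_1,\dots,\alpha_n$ be Hermitian $M\times M$ matrices such that $\alpha(z)=\sum_jz_j\alpha_j$ satisfies
$$
\alpha(z)\alpha(w)+\alpha(w)\alpha(z)=2(z,w)I,\quad z,w\in{\mathbb C}^n. \eqno(1)
$$
In particular, $\alpha(\xi)$ has norm $|\xi|$ for real $\xi$. For $s=0,1$, let ${\mathcal L}^{(s)}$ consist of the matrices $X$ with $X\alpha_j=(-1)^s\alpha_jX$ for all $j$.

Fix a lattice $\Lambda\subset{\mathbb R}^n$ with elementary cell $K$ and reciprocal lattice $\Lambda^*=\{N:(N,\Lambda)\subset{\mathbb Z}\}$. A $\Lambda$-periodic function $F$ has the Fourier series $\sum_{N\in\Lambda^*}F_Ne^{2\pi i(N,x)}$. The vectors $2\pi N$ with $F_N\neq0$ are its \emph{frequencies}. We write $\|\cdot\|$ for the norm of $L^2(K;{\mathbb C}^M)$, $\|\cdot\|_\infty$ for the supremum norm, and $\widetilde H^1$ for the periodic functions in $H^1_{\mathrm{loc}}({\mathbb R}^n;{\mathbb C}^M)$.

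The functions $A:{\mathbb R}^n\to{\mathbb C}^n$ and $V^{(s)}:{\mathbb R}^n\to{\mathcal L}^{(s)}$, $s=0,1$, are always assumed continuous and $\Lambda$-periodic. The Dirac operator is
$$
D=\alpha(-i\nabla)+V,\qquad V=V^{(0)}+V^{(1)}-\alpha(A). \eqno(2)
$$
If $A$ is real and the $V^{(s)}$ are Hermitian, it is self-adjoint in $L^2({\mathbb R}^n;{\mathbb C}^M)$ on the domain $H^1({\mathbb R}^n;{\mathbb C}^M)$.

For $h>0$, let ${\mathcal M}_h$ be the class of finite even real Borel measures $\mu$ on ${\mathbb R}$ for which $\widehat\mu(p)=\int e^{ipt}d\mu(t)$ equals $1$ when $|p|\leq2\pi h$. The total variation of such a measure satisfies $\|\mu\|\geq1$. Given $\gamma\in\Lambda\setminus\{0\}$, put $e=\gamma/|\gamma|$ and let $S_\gamma$ be the set of real unit vectors orthogonal to $\gamma$. For $\omega\in S_\gamma$ and a continuous periodic $F$, define
$$
\widetilde F_\omega(x)=\int_{\mathbb R}d\mu(t)\int_0^1F(x-t'\gamma-t\omega)\,dt'.
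$$
Then $\|\widetilde F_\omega\|_\infty\leq\|\mu\|\,\|F\|_\infty$, and
$$
(\widetilde F_\omega)_N=\begin{cases}\widehat\mu\bigl(2\pi(N,\omega)\bigr)F_N,&(N,\gamma)=0,\\ 0,&(N,\gamma)\neq0.\end{cases} \eqno(3)
$$
\vskip 0.2cm

{\bf Theorem 1.} {\it Let $A$ be real and let $V^{(0)},V^{(1)}$ be Hermitian. Suppose that there are $\gamma\in\Lambda\setminus\{0\}$, $h>0$, and $\mu\in{\mathcal M}_h$ with
$$
\sup_{\omega\in S_\gamma}\|\widetilde A_\omega-A_0\|_\infty<\pi|\gamma|^{-1}, \eqno(4)
$$
where $A_0$ is the mean value of $A$. Then $D$ has purely absolutely continuous spectrum.}
\vskip 0.2cm

For $z\in{\mathbb C}^n$, consider the operator
$$
D(z)=\alpha(-i\nabla+z)+V
$$
in $L^2(K;{\mathbb C}^M)$ with domain $\widetilde H^1$. It has compact resolvent. In the self-adjoint case, the Floquet decomposition represents $D$ as the direct integral of the self-adjoint operators $D(k)$ over a cell of the lattice $2\pi\Lambda^*$; see [11, Sec.~XIII.16].

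We use two facts about a family $T+tB$, where $T$ is self-adjoint with compact resolvent and $B$ is bounded and self-adjoint. First, the eigenvalues for $t\in{\mathbb R}$ can be enumerated by a sequence of real-analytic functions of $t$ [12, Theorem VII.3.9]. Second, a given number is an eigenvalue either for all $t\in{\mathbb C}$ or only for a discrete set of $t$ [12, Theorem VII.1.10].
\vskip 0.2cm

{\bf Proof of Theorem 1.} This is the argument of Thomas [7]. Conjugating $D$ by $e^{i(A_0,x)}$, we may assume that $A_0=0$. Fix $k\in{\mathbb R}^n$ with $(k,\gamma)=\pi$, and let $E_\nu(t)$ be the analytic eigenvalues of $D(k+te)$. If some $E_\nu$ is a constant $E$, then $D(k+i\varkappa e)-E$ has a nontrivial kernel for every $\varkappa>0$. Theorem 2 below, applied with $V^{(0)}-EI$ in place of $V^{(0)}$, excludes this. Its hypothesis follows from (4) because $|(\omega+ie,a)|\leq|a|$ for real vectors $a$.

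Thus no $E_\nu$ is constant. If ${\mathcal O}\subset{\mathbb R}$ is a Borel null set, then each $E_\nu^{-1}({\mathcal O})$ is a null set, so the spectral projection ${\bf 1}_{\mathcal O}(D(k+te))$ vanishes for almost all $t$. The lines $k+{\mathbb R}e$ fill ${\mathbb R}^n$. By Fubini's theorem, ${\bf 1}_{\mathcal O}(D)=0$. \hfill$\square$
\vskip 0.2cm

{\bf Theorem 2.} {\it Let $\gamma\in\Lambda\setminus\{0\}$, $h>0$, and $\mu\in{\mathcal M}_h$. The potential $A$ may be complex and the $V^{(s)}$ need not be Hermitian. Suppose that for some $\widetilde\theta\in[0,1)$,
$$
\|(\omega+ie,\widetilde A_\omega)\|_\infty\leq\widetilde\theta\pi|\gamma|^{-1}\quad\text{for all }\omega\in S_\gamma. \eqno(5)
$$
Then there are $c>0$ and $\varkappa_0>0$ such that
$$
\|D(k+i\varkappa e)\phi\|\geq c\,\|\phi\| \eqno(6)
$$
whenever $k\in{\mathbb R}^n$, $(k,\gamma)=\pi$, $\varkappa\geq\varkappa_0$, and $\phi\in\widetilde H^1$. Moreover, for any $\theta\in(0,1-\widetilde\theta)$, and with $\varkappa_0$ depending also on $\theta$, one can take
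$$
c=\theta\pi|\gamma|^{-1}\exp\bigl(-4C\|\mu\|\max\{|\gamma|,h^{-1}\}\|A\|_\infty\bigr), \eqno(7)
$$
where $C$ is an absolute constant.}
\vskip 0.2cm

The proof occupies Sections 2 and 3. The value (7) plays no part in Theorem 1 or in the following consequence of it.
\vskip 0.2cm

{\bf Theorem 3.} {\it Let $A$ be real and let $V^{(0)},V^{(1)}$ be Hermitian. Then $D$ has purely absolutely continuous spectrum in each of the cases

1. $A\in H^q_{\mathrm{loc}}({\mathbb R}^n;{\mathbb R}^n)$ with $2q>n-2$,

2. $\sum_{N\in\Lambda^*}|A_N|<\infty$.}
\vskip 0.2cm

The vector $\gamma$ is supplied by the next statement, a special case of [6, Theorem 4]. We put $\Pi(\gamma)=\{N\in\Lambda^*\setminus\{0\}:(N,\gamma)=0\}$.
\vskip 0.2cm

{\bf Theorem 4.} {\it There is a constant $c_1=c_1(\Lambda)$ with the following property. For every $r\in{\mathbb N}$ and every summable family $w_N\geq0$, $N\in\Lambda^*$, some $\gamma\in\Lambda\setminus\{0\}$ satisfies

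1. $|\gamma|\leq c_1r^{n-1}$,

2. $|N|\geq r$ for all $N\in\Pi(\gamma)$,

3. $\sum_{N\in\Pi(\gamma)}w_N\leq c_1r^{-n}\sum_{N\in\Lambda^*}w_N$.}
\vskip 0.2cm

{\bf Proof.} Implied constants depend only on $\Lambda$. We use integer coordinates in dual bases of $\Lambda$ and $\Lambda^*$, so that $(N,\gamma)=\sum_jN_j\gamma_j$, and choose $\gamma$ uniformly at random in $\{1,\dots,R\}^n$. We claim that for primitive $N$,
$$
{\mathbb P}\{(N,\gamma)=0\}\lesssim\frac1{R|N|}+\frac1{R^2}. \eqno(8)
$$
We may assume that $d=|N_n|=\max_j|N_j|$. A vector $\gamma$ orthogonal to $N$ is determined by $(\gamma_1,\dots,\gamma_{n-1})$. This point lies in the subgroup of ${\mathbb Z}^{n-1}$ defined by $\sum_{j<n}N_j\gamma_j\equiv0\pmod d$, which has index $d$ because $N$ is primitive. The subgroup has a triangular basis with positive diagonal entries $d_1,\dots,d_{n-1}$ whose product is $d$, and $\gamma_1,\dots,\gamma_{j-1}$ determine $\gamma_j$ modulo $d_j$. Hence there are at most $\prod_j\lceil R/d_j\rceil$ such vectors $\gamma$. This number is at most $(2R)^{n-1}/d$ if all $d_j\leq R$, and at most $R^{n-2}$ otherwise. This proves (8).

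Take $R=br^{n-1}$ with $b\in{\mathbb N}$, and call $\gamma$ good if it has property 2. By (8), the probability that $\gamma$ is not good is
$$
\lesssim\sum_{0<|N|<r}\frac1{R|N|}\lesssim\frac{r^{n-1}}R=\frac1b.
$$
Fix $b=b(\Lambda)$ so that this probability is at most $1/2$. Property 1 then holds for every choice of $\gamma$.

For any $N\neq0$, the event that $\gamma$ is good and orthogonal to $N$ has probability $\lesssim(Rr)^{-1}\leq r^{-n}$. Indeed, we may assume that $N$ is primitive. The event is then empty if $|N|<r$, and (8) applies if $|N|\geq r$. Therefore the average of $\sum_{N\in\Pi(\gamma)}w_N$ over the good $\gamma$ is $\lesssim r^{-n}\sum_Nw_N$, and some good $\gamma$ has property 3. \hfill$\square$
\vskip 0.2cm

{\bf Proof of Theorem 3.} Choose $\mu\in{\mathcal M}_1$ such that $\widehat\mu$ is smooth, takes values in $[0,1]$, and vanishes outside $[-4\pi,4\pi]$. By (3),
$$
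|\gamma|\,\|\widetilde A_\omega-A_0\|_\infty\leq|\gamma|\sum_{N\in\Pi(\gamma,\omega)}|A_N|, \eqno(9)
$$
where $\Pi(\gamma,\omega)=\{N\in\Pi(\gamma):|(N,\omega)|\leq2\}$. We take $\gamma$ from Theorem 4 and show that the right-hand side tends to zero as $r\to\infty$, uniformly in $\omega$. This gives (4).

In case 2, put $w_N=|A_N|$. The right-hand side of (9) is then $O(r^{-1})$.

In case 1, put $w_N=|N|^{2q}|A_N|^2$ and let $r\geq8$. Two distinct points of $\Pi(\gamma,\omega)$ differ by an element of $\Pi(\gamma)$. Their projections onto the $(n-2)$-dimensional space $\{\gamma,\omega\}^\perp$ are therefore at least $r-4\geq r/2$ apart. Comparing volumes, we see that $O(2^{j(n-2)})$ points of $\Pi(\gamma,\omega)$ satisfy $2^jr\leq|N|<2^{j+1}r$, $j\geq0$. Since $2q>n-2$, it follows that
$$
\sum_{N\in\Pi(\gamma,\omega)}|N|^{-2q}=O(r^{-2q}).
$$
By the Cauchy--Schwarz inequality, the right-hand side of (9) is $O(r^{n-1}\,r^{-q}\,r^{-n/2})=O(r^{(n-2)/2-q})$. \hfill$\square$
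\vskip 0.2cm

{\bf 2.} We now fix the data of Theorem 2. A ${\mathbb C}^M$-valued trigonometric polynomial is called \emph{$\rho$-localized} if its frequencies lie in a closed ball of radius $\rho$. The centre of the ball is arbitrary.
\vskip 0.2cm

{\bf Lemma 1.} {\it For every $\varepsilon>0$ there is $\rho=\rho(V,\varepsilon)>0$ such that the following holds for all $z\in{\mathbb C}^n$ and $m\geq0$. If $\|D(z)\psi\|\geq m\|\psi\|$ for all $\rho$-localized $\psi$, then $\|D(z)\phi\|\geq(m-\varepsilon)\|\phi\|$ for all $\phi\in\widetilde H^1$.}
\vskip 0.2cm

{\bf Proof.} Take a Schwartz function $g$ on ${\mathbb R}^n$ with $\int|g|^2=1$ whose Fourier transform is supported in the unit ball. For $\eta\in{\mathbb R}^n$, put
$$
(T_\eta\phi)(x)=\Bigl(\frac\rho{2\pi}\Bigr)^{n/2}\int_{{\mathbb R}^n}e^{i(\eta,y)}g(\rho y)\,\phi(x-y)\,dy.
$$
This is a scalar Fourier multiplier supported in the ball of radius $\rho$ about $\eta$. Hence $T_\eta\phi$ is $\rho$-localized, and
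$$
D(z)T_\eta\phi=T_\eta D(z)\phi+[V,T_\eta]\phi.
$$
The commutator is given by the same integral with $\phi(x-y)$ replaced by $(V(x)-V(x-y))\phi(x-y)$. Apply Plancherel's theorem in $y$ and integrate over $x\in K$. For every $\phi\in L^2(K;{\mathbb C}^M)$, this gives
$$
\int\|T_\eta\phi\|^2d\eta=\|\phi\|^2,
$$
$$
\int\|[V,T_\eta]\phi\|^2d\eta\leq\|\phi\|^2\int|g(y)|^2\,\|V-V(\cdot-y/\rho)\|_\infty^2\,dy.
$$
Since $V$ is bounded and uniformly continuous, the last integral is at most $\varepsilon^2$ for large $\rho$. The hypothesis and Minkowski's inequality now yield
$$
m\|\phi\|\leq\Bigl(\int\|D(z)T_\eta\phi\|^2d\eta\Bigr)^{1/2}\leq\|D(z)\phi\|+\varepsilon\|\phi\|.
$$
The lemma is proved. \hfill$\square$
\vskip 0.2cm

For $k\in{\mathbb R}^n$, $\varkappa>0$, and $\omega\in S_\gamma$, we write
$$
\zeta=\omega+ie,\qquad Q=-i\nabla+k-\varkappa\omega,\qquad L_\omega=(\zeta,Q-A).
$$
Thus $L_\omega$ is a scalar Cauchy--Riemann operator along the planes parallel to $\omega$ and $e$. It acts on vector functions componentwise.
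\vskip 0.2cm

{\bf Lemma 2.} {\it Given $\rho,m>0$, there is $c_2>0$, independent of $k$ and $\varkappa$, with the following property. If $\psi$ is $\rho$-localized, $\|\psi\|=1$, and $\|D(k+i\varkappa e)\psi\|\leq m$, then for some $\omega\in S_\gamma$,
$$
\|L_\omega\psi\|\leq\|D(k+i\varkappa e)\psi\|+c_2\varkappa^{-1}.
$$}

{\bf Proof.} Put $W=\|V^{(0)}\|_\infty+\|V^{(1)}\|_\infty+\|\alpha(A)\|_\infty$. Let $\eta$ be the centre of a ball of radius $\rho$ containing the frequencies of $\psi$. Write $\xi=k+\eta$ in the form $\xi=(\xi,e)e+t\omega$ with $t\geq0$ and $\omega\in S_\gamma$. The constant matrix $Z=\alpha(\xi+i\varkappa e)$ satisfies
$$
Z^*Z=(|\xi|^2+\varkappa^2)I+2t\varkappa\,i\alpha(\omega)\alpha(e)\geq|\xi-\varkappa\omega|^2I, \eqno(10)
$$
because $i\alpha(\omega)\alpha(e)$ is Hermitian and unitary. Since $D(k+i\varkappa e)=Z+\alpha(-i\nabla-\eta)+V$, we obtain
$$
|\xi-\varkappa\omega|\leq\|Z\psi\|\leq m+\rho+W.
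$$
The symbol of $Q$ thus has length at most $m+2\rho+W$ at the frequencies of $\psi$. Put
$$
J=\alpha(\zeta),\qquad B_\pm=\alpha(Q-A)\pm V^{(0)}+V^{(1)},\qquad b=m+2\rho+2W.
$$
The frequencies of $J\psi$ are among those of $\psi$, so $\|B_+\psi\|\leq b$ and $\|B_-J\psi\|\leq b\|J\psi\|$. From $D(k+i\varkappa e)=\varkappa J+B_+$ we get $\|J\psi\|\leq(m+b)/\varkappa$.

Now $J^2=(\zeta,\zeta)I=0$. Also, $J$ commutes with $V^{(0)}$ and anticommutes with $V^{(1)}$. Therefore (1) gives
$$
J\,D(k+i\varkappa e)+B_-J=2L_\omega. \eqno(11)
$$
The norm of $J$ is at most $2$, so
$$
2\|L_\omega\psi\|\leq2\|D(k+i\varkappa e)\psi\|+b(m+b)/\varkappa.
$$
The lemma is proved. \hfill$\square$
\vskip 0.2cm

{\bf Lemma 3.} {\it Let {\rm(5)} hold and let $\theta'\in(0,1-\widetilde\theta)$. There is $c_3\geq0$ such that
$$
\|L_\omega\psi\|\geq\theta'\pi|\gamma|^{-1}e^{-2c_3}\|\psi\|
$$
for all $\omega\in S_\gamma$, $\varkappa>0$, $\psi\in\widetilde H^1$, and $k\in{\mathbb R}^n$ with $(k,\gamma)=\pi$.}
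\vskip 0.2cm

{\bf Proof.} Take a Fej\'er mean $P$ of $A$ for which
$$
\sqrt2\,(1+\|\mu\|)\,\|A-P\|_\infty\leq(1-\widetilde\theta-\theta')\pi|\gamma|^{-1}.
$$
It is a trigonometric polynomial, independent of $\omega$, and $\|P\|_\infty\leq\|A\|_\infty$. Put $u=(\zeta,P-\widetilde P_\omega)$ and $\tau=\max\{|\gamma|,h^{-1}\}$. By (3), $u_N\neq0$ implies that $|(N,e)|\geq|\gamma|^{-1}$ or $|(N,\omega)|>h$. In both cases $|(\zeta,N)|\geq\tau^{-1}$. The trigonometric polynomial
$$
\Phi(x)=\sum_{N:\,u_N\neq0}\frac{u_N}{2\pi i(\zeta,N)}\,e^{2\pi i(N,x)} \eqno(12)
$$
solves $(\zeta,\nabla\Phi)=u$, and
$$
c_3:=\sup_{\omega\in S_\gamma}\|\Phi\|_\infty\leq\tau(1+\|\mu\|)\sum_N|P_N|<\infty.
$$
We have $e^{-i\Phi}L_\omega e^{i\Phi}=(\zeta,Q)-a$, where
$$
a=(\zeta,A)-u=(\zeta,\widetilde A_\omega)+(\zeta,A-P)-(\zeta,\widetilde A_\omega-\widetilde P_\omega).
$$
By (5) and the choice of $P$, $\|a\|_\infty\leq(1-\theta')\pi|\gamma|^{-1}$. The operator $(\zeta,Q)$ multiplies the $N$th Fourier coefficient by a number whose imaginary part is
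$$
(e,2\pi N+k)=\bigl(2(N,\gamma)+1\bigr)\pi|\gamma|^{-1},
$$
an odd multiple of $\pi|\gamma|^{-1}$. Hence $\|((\zeta,Q)-a)\chi\|\geq\theta'\pi|\gamma|^{-1}\|\chi\|$ for all $\chi\in\widetilde H^1$. It remains to take $\chi=e^{-i\Phi}\psi$ and use $|e^{\pm i\Phi}|\geq e^{-c_3}$. \hfill$\square$
\vskip 0.2cm

{\bf 3.} The three lemmas combine as follows.
\vskip 0.2cm

{\bf Proof of Theorem 2.} Let $0<\theta<\theta'<1-\widetilde\theta$. With $c_3$ from Lemma 3, put
$$
m=\theta'\pi|\gamma|^{-1}e^{-2c_3},\qquad 2\varepsilon=(\theta'-\theta)\pi|\gamma|^{-1}e^{-2c_3}.
$$
Take $\rho$ from Lemma 1, then $c_2$ from Lemma 2, and set $\varkappa_0=c_2/\varepsilon$. Let $\varkappa\geq\varkappa_0$ and $(k,\gamma)=\pi$, and let $\psi$ be $\rho$-localized with $\|\psi\|=1$. Either $\|D(k+i\varkappa e)\psi\|>m$, or Lemmas 2 and 3 give
$$
m\leq\|L_\omega\psi\|\leq\|D(k+i\varkappa e)\psi\|+\varepsilon.
$$
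In both cases $\|D(k+i\varkappa e)\psi\|\geq m-\varepsilon$. By Lemma 1, inequality (6) holds with
$$
c=m-2\varepsilon=\theta\pi|\gamma|^{-1}e^{-2c_3}.
$$
This completes the proofs of Theorems 1 and 3.

To obtain the value (7), we show that $c_3\leq2C\|\mu\|\tau\|A\|_\infty$. Fix a smooth radial function $\sigma$ on ${\mathbb R}^2$ with integral $1$ and support in the disc $|p|\leq2\pi$. Put
$$
f(y)=\int e^{i(p,y)}\sigma(p)\,dp,\qquad G(y)=\frac{f(y)}{2\pi(y_1+iy_2)}.
$$
Since $f$ is a Schwartz function, $G\in L^1({\mathbb R}^2)$. The function $1/(2\pi(y_1+iy_2))$ is a fundamental solution of $\partial_1+i\partial_2$ and has the Fourier transform $1/(i(p_1+ip_2))$. The transform of $G$ is the convolution of the latter function with $\sigma$. By the mean value property of holomorphic functions,
$$
\int e^{-i(p,y)}G(y)\,dy=\frac1{i(p_1+ip_2)}\quad\text{for }|p|\geq2\pi.
$$
If $u_N\neq0$, this applies to $p=2\pi\tau\bigl((N,\omega),(N,e)\bigr)$. Comparing Fourier coefficients with (12), we find
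$$
\Phi(x)=\tau\int_{{\mathbb R}^2}G(y)\,u(x-\tau y_1\omega-\tau y_2e)\,dy.
$$
Since $\|u\|_\infty\leq2\sqrt2\,\|\mu\|\,\|A\|_\infty$, the required bound holds with
$$
C=\sqrt2\,\|G\|_{L^1}=\sqrt2\int_0^\infty|f(t,0)|\,dt.
$$
Theorem 2 is proved. \hfill$\square$
\vskip 0.2cm

The constant in [6, Lemma 1] equals $(8/\pi)\int_0^\infty|f(t,0)|\,dt$, where $2\pi|p|\sigma(p)$ is the derivative at $|p|$ of the cut-off function chosen there. Since $\sqrt2<8/\pi$, Theorem 2 contains [6, Theorem 2] with its original constant. The concluding corollary of [6] also follows.
\vskip 0.2cm

{\bf Corollary.} {\it Under the hypotheses of Theorem 2, there is $c_4>0$ such that
$$
\|D(k+i\varkappa e)\phi\|^2\geq c_4\sum_{N\in\Lambda^*}\operatorname{dist}(k+2\pi N,\varkappa S_\gamma)^2\,|\phi_N|^2
$$
for all $k$, $\varkappa$, and $\phi$ as in {\rm(6)}.}
\vskip 0.2cm

{\bf Proof.} By (6),
$$
\|\alpha(-i\nabla+k+i\varkappa e)\phi\|\leq(1+c^{-1}\|V\|_\infty)\,\|D(k+i\varkappa e)\phi\|.
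$$
Apply Parseval's identity and (10) with $\xi=k+2\pi N$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{1} L.~I.~Danilov, \emph{Spectrum of the Dirac operator in ${\mathbb R}^n$ with periodic potential}, Theoret. and Math. Phys. {\bf 85} (1990), 1039--1048.

\bibitem{2} L.~I.~Danilov, \emph{On absolute continuity of the spectrum of a $d$-dimensional periodic magnetic Dirac operator}, arXiv:0805.0399.

\bibitem{3} M.~Sh.~Birman and T.~A.~Suslina, \emph{The periodic Dirac operator is absolutely continuous}, Integral Equations Operator Theory {\bf 34} (1999), 377--395.

\bibitem{4} A.~V.~Sobolev, \emph{Absolute continuity of the periodic magnetic Schr\"odinger operator}, Invent. Math. {\bf 137} (1999), 85--112.

\bibitem{5} P.~Kuchment and S.~Levendorski\u{\i}, \emph{On the structure of spectra of periodic elliptic operators}, Trans. Amer. Math. Soc. {\bf 354} (2002), 537--569; announced in arXiv:math-ph/9810002.

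\bibitem{6} L.~I.~Danilov, \emph{On the spectrum of the periodic Dirac operator}, Theoret. and Math. Phys. {\bf 124} (2000), 859--871; arXiv:0905.4622.

\bibitem{7} L.~E.~Thomas, \emph{Time dependent approach to scattering from impurities in a crystal}, Comm. Math. Phys. {\bf 33} (1973), 335--343.

\bibitem{8} H.~L.~Cycon, R.~G.~Froese, W.~Kirsch, and B.~Simon, \emph{Schr\"odinger Operators}, Springer, Berlin, 1987.

\bibitem{9} M.~Lindner and M.~Seidel, \emph{An affirmative answer to a core issue on limit operators}, J. Funct. Anal. {\bf 267} (2014), 901--917; arXiv:1401.1300.

\bibitem{10} M.~Salo and L.~Tzou, \emph{Carleman estimates and inverse problems for Dirac operators}, Math. Ann. {\bf 344} (2009), 161--184; arXiv:0709.2282.

\bibitem{11} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics. IV: Analysis of Operators}, Academic Press, New York, 1978.

\bibitem{12} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

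\end{thebibliography}

\end{document}
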